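\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\epsilon}

\title{Uniqueness and uniformization for combinatorial Ricci flows\\ on infinite disk triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the combinatorial Ricci flow (CRF) on infinite triangulations of the open disk, in Euclidean and hyperbolic background geometries. Every initial metric has a smallest solution, and we find the optimal uniqueness class: for non-decreasing $\kappa$, a lower curvature bound $-C\kappa(n)$ at distance $n$ from a root forces uniqueness on all triangulations if and only if $\sum1/\kappa(n)=\infty$. We disprove the uniformization conjecture of Ge, Hua and Zhou and prove a corrected form of it, with a sharp condition on the initial radii and no assumption on curvature or degree. On the hexagonal triangulation, we characterize the bounded initial data for which the Euclidean flow converges.

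\medskip
\noindent\textbf{Mathematics Subject Classification (2020):} 52C26, 53E20, 34A33
\end{abstract}

\section{Introduction}

Circle packings have served as discrete conformal structures since the work of Thurston \cite{Th} and Rodin--Sullivan \cite{RS}. He--Schramm \cite{HS} and He \cite{He} proved the uniformization theorem for infinite triangulations: the vertex extremal length (VEL) decides whether the packing fills the plane or the unit disk $\D$. On compact surfaces, Chow and Luo \cite{CL} obtained circle packings as limits of the flows
\begin{equation}\label{CRF}
\frac{dr_i}{dt}=-K_ir_i\quad\text{(Euclidean)},\qquad
\frac{dr_i}{dt}=-K_i\sinh r_i\quad\text{(hyperbolic)},
\end{equation}
where $r_i$ is the radius and $K_i$ the discrete Gaussian curvature at the vertex $i$.

Ge, Hua and Zhou \cite{GHZ} began the study of \eqref{CRF} on infinite disk triangulations. They proved long-time existence, and uniqueness among solutions of bounded curvature. They also proved convergence in two cases: hyperbolic initial metrics of non-positive curvature, and small $l^2$ perturbations of the regular hexagonal packing. Related flows have since been treated in \cite{GHYZ,ZZ,BX}, where uniqueness again requires bounded curvature or bounded degree. In \cite[Conjecture 1.1]{GHZ} it is conjectured that the following are equivalent.
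\begin{enumerate}[(A)]
\item The hyperbolic CRF converges for every initial metric.
\item The triangulation has a locally finite circle pattern in $\D$.
\item The triangulation is VEL-hyperbolic.
\end{enumerate}

In this paper we decide how far the curvature bound can be relaxed, settle the conjecture, and remove the smallness assumption. Throughout, $\T=(V,E,F)$ is a locally finite simplicial triangulation of the open disk with intersection angles $\Phi\in[0,\frac\pi2]^E$. We fix a root $o$ and write $|i|$ for the combinatorial distance from $o$ to $i$. A \textbf{ray} is an infinite simple path, and a metric is \textbf{flat} if $K\equiv0$. Convergence of metrics is understood vertex by vertex.

\begin{thm}[Well-posedness of the CRF]\label{t:well}
In either geometry, every initial metric has a smallest solution of \eqref{CRF} on $[0,\infty)$, which we call the \textbf{canonical solution}. The finite approximations of \cite{GHZ} converge to it, without passing to a subsequence. A solution on $[0,T]$ is the canonical one if $K_i(t)\ge-\kappa_i$ for some numbers $\kappa_i\ge1$ with
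\begin{equation}\label{ray}
\sum_{i\in\gamma}\frac1{\kappa_i}=\infty\quad\text{for every ray }\gamma .
\end{equation}
In particular, the solution is unique if $\sum_{i\in\gamma}1/\deg(i)=\infty$ for every ray $\gamma$.
\end{thm}

Uniqueness fails without any hypothesis, and the series in \eqref{ray} is the right one.

\begin{thm}[Optimal uniqueness class]\label{t:sharp}
Fix either geometry.
\begin{enumerate}[(a)]
\item Let $\kappa:\mathbb N\to[1,\infty)$ be non-decreasing. Solutions on $[0,1]$ satisfying $K_i(t)\ge-C\kappa(|i|)$ for some $C$ are determined by their initial values on every $(\T,\Phi)$ if and only if $\sum_n1/\kappa(n)=\infty$.
\item The solution is unique for all initial values on every $(\T,\Phi)$ with $\deg(i)=O(|i|\ln^p|i|)$ if and only if $p\le1$. For $p>2$, uniqueness can fail for an initial metric of bounded curvature.
\end{enumerate}
\end{thm}

We turn to the conjecture. Let $P=\{D_i\}_{i\in V}$ be a locally finite circle pattern of $(\T,\Phi)$ in $\D$, and let $\varrho_i$ be the \emph{Euclidean} radius of $D_i$. For $0<\lambda\le1$, the hyperbolic radii of the dilated pattern $\lambda P$ form a flat metric $r^\lambda$. Thus $r^1$ is the uniformizing metric. We put $r^0=0$.

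\begin{thm}[Convergence of the hyperbolic CRF]\label{t:hyp}
Let $P$ be as above.
\begin{enumerate}[(i)]
\item If $r_i(0)/\varrho_i\to\infty$ as $|i|\to\infty$, then every solution converges to $r^1$.
\item If $r_i(0)/\varrho_i\to2\lambda/(1-\lambda^2)$ with $0\le\lambda<1$, then the canonical solution converges to $r^\lambda$.
\end{enumerate}
If instead $(\T,\Phi)$ has a locally finite circle pattern in $\C$, then every solution, with any initial value, satisfies $r_i(t)\to0$ for all $i$.
\end{thm}

Since $\varrho_i\to0$, part (i) applies whenever $\inf_ir_i(0)>0$. By part (ii), no finite limit can replace $\infty$ in (i). A restriction on the initial value cannot be avoided, even for complete metrics.

\begin{thm}[Failure of the conjecture]\label{t:counter}
Whenever (B) holds, there is an initial metric, defining a complete polyhedral surface, such that every solution of the hyperbolic CRF satisfies
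\[
\liminf_{t\to\infty}r_i(t)=0,\qquad\limsup_{t\to\infty}r_i(t)=r^1_i\qquad\text{for all }i\in V.
\]
\end{thm}

The corrected conjecture reads as follows. Here (C1) and (C2) are He's necessary conditions for the existence of a pattern, recalled in Section \ref{s:vel}. They always hold when $\Phi\equiv0$.

\begin{cor}[Uniformization by the CRF]\label{c:unif}
Assume (C1) and (C2). Then (A) never holds, while (B) and (C) are equivalent to each of the following.
\begin{itemize}
\item[(A1)] Every solution of the hyperbolic CRF with $\inf_ir_i(0)>0$ converges to a flat metric.
\item[(A2)] Some solution of the hyperbolic CRF converges to a circle-packing metric.
\end{itemize}
\end{cor}

In Euclidean background geometry we treat bounded perturbations, of any size, of any flat metric.

\begin{thm}[Convergence of the Euclidean CRF]\label{t:euc}
Let $\bar r$ be a flat Euclidean metric and let $\sup_i|\ln(r_i(0)/\bar r_i)|<\infty$. The canonical solution has the following properties as $t\to\infty$.
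\begin{enumerate}[(i)]
\item $\sup_i|K_i(t)|\to0$.
\item If $r_i(0)/\bar r_i\to1$ as $|i|\to\infty$, then $r(t)\to\bar r$.
\item If $\T$ is VEL-parabolic, then $r_i(t)/r_o(t)\to\bar r_i/\bar r_o$ for all $i$.
\end{enumerate}
\end{thm}

On the hexagonal triangulation $\T_H\subset\R^2$, put $\Delta f_i=\frac1{\sqrt3}\sum_{j\sim i}(f_j-f_i)$.

\begin{thm}[The Euclidean CRF on $\T_H$]\label{t:hex}
Let $\Phi$ be constant, let $u=\ln r$, and suppose that $u(0)$ is bounded. Then
\[
\|u(t)-e^{t\Delta}u(0)\|_{l^\infty}=O(t^{-1/2}\ln t).
\]
The flow converges if and only if the average of $u(0)$ over the vertices in the Euclidean disk of radius $R$ about $o$ has a limit $c$ as $R\to\infty$. The limit is then $r\equiv e^c$. If $u_i(0)\to0$ as $|i|\to\infty$, then $\|u(t)\|_{l^\infty}\to0$.
\end{thm}

\subsection{Organization of the paper and proof strategies}

Section \ref{s:pre} collects the angle estimates. In Section \ref{s:well} we compare a solution with a slightly accelerated copy of the canonical one. The acceleration absorbs the error made by a barrier of small gradient, so that no curvature bound is needed there. Rescaling time for comparison is a familiar device; see \cite{BC,GT}. The counterexamples to uniqueness are fronts that arrive from infinity in finite time. The threshold in Theorem \ref{t:sharp} is analogous to T\"acklind's for the heat equation \cite{Ta}, and to criteria for stochastic completeness of graphs \cite{KL}.

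In Section \ref{s:hyp} we trap the hyperbolic flow between dilations of $P$. Dilated patterns were used as barriers for the elliptic problem by He \cite[Section 2]{He}; see also the Schwarz--Pick lemma of \cite{BS}. Section \ref{s:euc} treats the Euclidean flow, and Section \ref{s:q} says what remains open. A geometric lemma is proved in the appendix.

\section{Preliminaries}\label{s:pre}

\subsection{Circle-packing metrics and discrete conformal factors}

Put $\alpha_{ij}=\cos\Phi_{ij}$. A circle-packing metric $r\in(0,\infty)^V$ determines edge lengths by
\[
l_{ij}^2=r_i^2+r_j^2+2\alpha_{ij}r_ir_j\quad\text{or}\quad
\cosh l_{ij}=\cosh r_i\cosh r_j+\alpha_{ij}\sinh r_i\sinh r_j .
\]
Let $\theta_i^{jk}$ be the angle at $i$ of the face $\{i,j,k\}$, let $\Theta_i$ be the sum of the angles at $i$, and let $K_i=2\pi-\Theta_i$. The discrete conformal factor is $u_i=\ln r_i\in I:=\R$ in the Euclidean case, and $u_i=\ln\tanh\frac{r_i}2\in I:=(-\infty,0)$ in the hyperbolic case, where $\cosh u_i=\coth r_i$. Both flows become
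\begin{equation}\label{flow}
u_i'=-K_i(u)=\Theta_i(u)-2\pi .
\end{equation}
We write $B_n=\{i:|i|\le n\}$. For $A\subset V$, $\partial A$ is the set of vertices outside $A$ with a neighbor in $A$.

Dividing the cosine law by $r_jr_k$, or by $\sinh r_j\sinh r_k$, gives
\begin{equation}\label{angle}
\theta_i^{jk}=\vartheta(H_{ij},H_{ik}),\qquad
\cos\vartheta(h,h')=\frac{hh'-c}{\sqrt{(h^2+a)(h'^2+b)}} .
\end{equation}
Here $a=1-\alpha_{ij}^2$, $b=1-\alpha_{ik}^2$, $c=\alpha_{jk}+\alpha_{ij}\alpha_{ik}$, and
\[
H_{ij}=e^{u_i-u_j}+\alpha_{ij}\quad\text{(Euclidean)},\qquad
H_{ij}=\frac{\cosh u_j+\alpha_{ij}\cosh u_i}{\sinh|u_i|}\quad\text{(hyperbolic)}.
\]
The numbers $a,b,c$ are non-negative and not all zero. Since $\partial_h\cos\vartheta$ is a positive multiple of $ah'+ch$, the function $\vartheta$ is non-increasing in each variable for $h,h'\ge0$.

\subsection{Variational principles}

\begin{lem}\label{l:var}
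There is a universal constant $L$ such that the following hold on each face $\{i,j,k\}$.
\begin{enumerate}[(I)]
\item $\partial\theta_i/\partial u_j=\partial\theta_j/\partial u_i\ge0$. This derivative is everywhere positive for at least two of the three edges.
\item $(\partial_{u_i}+\partial_{u_j}+\partial_{u_k})\theta_i$ is zero in the Euclidean case and negative in the hyperbolic case.
\item $(\partial_{u_j}+\partial_{u_k})\theta_i\le L\theta_i$.
\item In the hyperbolic case, $\theta_i\to0$ as $u_i\to0$, uniformly in $u_j,u_k$.
\end{enumerate}
\end{lem}

The symmetry in (I) is in \cite{CL}, and (III) is \cite[Lemma 3.3]{He} and \cite[Lemma 2.3]{GHZ}. The rest can be read off from \eqref{angle}. Indeed, $a=c=0$ only if $\Phi_{ij}=0$ and $\Phi_{ik}=\Phi_{jk}=\frac\pi2$. The hyperbolic $H_{ij}$ increases strictly when the same constant is added to $u_i$ and $u_j$, and it is at least $\sinh r_i$.

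\begin{lem}\label{l:touch}
Let $u,v\in I^V$ and $\eta\ge0$. Suppose that $u_i-v_i=s$ and $u_j-v_j\le s+\eta$ for all $j\sim i$, where $s\ge0$ in the hyperbolic case. Then $\Theta_i(u)\le e^{L\eta}\Theta_i(v)$.
\end{lem}

\begin{proof}
Let $w$ be obtained from $u-s$ by lowering the neighbors of $i$ by $\eta$. By (II), (III) and (I), in this order, $\Theta_i(u)\le\Theta_i(u-s)\le e^{L\eta}\Theta_i(w)\le e^{L\eta}\Theta_i(v)$.
\end{proof}

\subsection{Vertex extremal length and circle patterns}\label{s:vel}

We call $\T$ \textbf{VEL-parabolic} if there is a finite set $A\ne\emptyset$ with the following property: for every $\eps>0$, some $m:V\to[0,\infty)$ satisfies $\sum_im_i^2<\eps$ and $\sum_{n\ge1}m_{i_n}\ge1$ for every ray $i_0i_1\cdots$ with $i_0\in A$. Otherwise $\T$ is \textbf{VEL-hyperbolic}.

A \textbf{circle pattern} of $(\T,\Phi)$ is a family of closed disks $D_i\subset\C$, with centers $z_i$ and radii $\varrho_i$, such that adjacent disks meet at the angle $\Phi_{ij}$, other pairs have disjoint interiors, and the centers span an embedded copy of $\T$. In particular $\varrho$ is a flat Euclidean metric, and
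\begin{equation}\label{acute}
|z_i-z_j|^2\ge\varrho_i^2+\varrho_j^2\qquad(i\ne j).
\end{equation}
The pattern is \textbf{locally finite} in a domain if its disks lie in the domain and each compact subset of the domain meets finitely many of them. He's conditions are the following.
\begin{itemize}
\item[(C1)] The sum of $\Phi$ over a $3$-cycle that bounds no face is less than $\pi$.
\item[(C2)] If $\Phi=\frac\pi2$ on all edges of a $4$-cycle, then one of its diagonals is an edge.
\end{itemize}

\begin{thm}[{He \cite[Theorem 1.3]{He}}]\label{t:he}
Assume (C1) and (C2). Then $(\T,\Phi)$ has a locally finite circle pattern in $\C$ if $\T$ is VEL-parabolic, and in $\D$ if $\T$ is VEL-hyperbolic.
\end{thm}

\section{Well-posedness of the CRF}\label{s:well}

\subsection{The canonical solution}

All functions of time are locally Lipschitz at each vertex, and differential inequalities hold almost everywhere. We call $u(t)\in I^V$ a \textbf{subsolution} if $u'+K(u)\le0$, and a \textbf{supersolution} if $u'+K(u)\ge0$. We will use the following fact: the maximum of finitely many Lipschitz functions stays non-positive if it is so initially and $w_i'\le0$ whenever $w_i$ realizes a positive maximum.

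\begin{lem}[Maximum principle I]\label{l:mp1}
Let $A$ be finite and $M,C\ge0$. Suppose that $u_i'+K_i(u)\le v_i'+K_i(v)+C$ for $i\in A$. If $u\le v+M+Ct$ holds on $A\times\{0\}$ and on $\partial A\times[0,T]$, then it holds on $A\times[0,T]$.
\end{lem}

\begin{proof}
At a positive maximum of $w=u-v-M-Ct$ over $A$, Lemma \ref{l:touch} with $\eta=0$ gives $K_i(u)\ge K_i(v)$. Hence $w_i'\le0$.
\end{proof}

If \eqref{flow} holds at $i$, then
\begin{equation}\label{apriori}
-2\pi\le u_i'\le\pi\deg(i),\qquad\text{and}\qquad u_i(t)\le\max\{u_i(0),\delta_i\}\ \text{ in the hyperbolic case}.
\end{equation}
Here $\delta_i<0$ is chosen, by (IV), so that $\Theta_i<2\pi$ when $u_i\ge\delta_i$.

Let $A_n$ be finite sets increasing to $V$. Given $f\in I^V$ and $b(t)\in I^V$, the \textbf{approximation with boundary value $b$} is the function $u^n$ that equals $b$ outside $A_n$ and solves \eqref{flow} on $A_n$ with initial value $f$. By \eqref{apriori}, it exists as long as $b$ does. By Arzel\`a--Ascoli, a subsequence converges to a solution with initial value $f$. The construction in \cite{GHZ} is the case $b\equiv f$.

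Let $S^n_tf$ be the approximation with $b=f-2\pi t$. A supersolution $v$ with $v(0)\ge f$ satisfies $v\ge f-2\pi t$. Hence $S^n_tf\le v(t)$ by Lemma \ref{l:mp1}. Every subsequential limit is therefore the smallest solution, and so the whole sequence converges. We denote this canonical solution by $S_tf$. It lies below every such supersolution $v$. Applying Lemma \ref{l:mp1} to the approximations also gives
\begin{equation}\label{contr}
S_tf\le S_tg+\sup_i(f_i-g_i)^+ .
\end{equation}

\subsection{The uniqueness of the flow}

In this subsection $u$ is a solution on $[0,T]$ and $v(t)=S_tu(0)$, so that $v\le u$. For $\eps>0$ put
\[
\Lambda=e^{L\eps},\qquad v^\eps(t)=v(\Lambda t)+2\pi(\Lambda-1)t .
\]
Then $v^\eps\ge v$ by \eqref{apriori}, and $v^\eps\to v$ as $\eps\to0$.

\begin{lem}[Maximum principle II]\label{l:mp2}
Let $A$ be finite. Let $\phi_i(t)\ge0$ be non-decreasing in $t$, with $u\le v+\phi$ outside $A$. Suppose that for each $i\in A$ and almost every $t$,
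\[
\text{either}\quad\max_{j\sim i}\phi_j\le\phi_i+\eps\qquad\text{or}\qquad\phi_i'\ge\Theta_i(u).
\]
Then $u\le v^\eps+\phi$ on $V\times[0,T]$.
\end{lem}

\begin{proof}
The function $w=u-v^\eps-\phi$ is non-positive at $t=0$ and outside $A$, and
\[
w_i'=\Theta_i(u(t))-\Lambda\,\Theta_i(v(\Lambda t))-\phi_i' .
\]
Let $w_i(t)$ be a positive maximum. In the second case $w_i'\le0$ is immediate. In the first case $s=u_i(t)-v_i(\Lambda t)$ is positive, and $u_j(t)-v_j(\Lambda t)\le s+\eps$ for $j\sim i$. Lemma \ref{l:touch} gives $\Theta_i(u(t))\le\Lambda\Theta_i(v(\Lambda t))$, so again $w_i'\le0$.
\end{proof}

\begin{prop}\label{p:uniq}
We have $u=v$ in each of the following cases.
\begin{enumerate}[(a)]
\item $u-v$ is bounded on $V\times[0,T]$.
\item $\Theta_i(u(t))\le\kappa_i$ on $[0,T]$, where the $\kappa_i>0$ satisfy \eqref{ray}.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a vertex $x$ and $\eps>0$. It suffices to show that $u_x\le v^\eps_x$.

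(a) Apply Lemma \ref{l:mp2} with $\phi_i=\eps\,d(x,i)$, where $d$ is the combinatorial distance, and with $A$ a large ball about $x$.

(b) For a finite set $A$, put $\tau_i=0$ if $i\notin A$. If $i\in A$, put
\[
\tau_i=\eps\inf\sum_{n=1}^{\ell}\frac1{\kappa_{i_n}},
\]
where the infimum is over paths $i=i_0,\dots,i_\ell$ with $i_\ell\notin A$. Then $\tau_i\le\tau_j+\eps/\kappa_j$ for $j\sim i$. Set $\phi_i=\kappa_i(t-\tau_i)^+$.

Outside $A$ we have $u_i-v_i\le\kappa_it=\phi_i$, because $u_i'\le\kappa_i-2\pi$ and $v_i'\ge-2\pi$. If $t>\tau_i$, then $\phi_i'=\kappa_i\ge\Theta_i(u)$. If $t<\tau_i$, then $\phi_j\le\kappa_j(\tau_i-\tau_j)^+\le\eps$ for $j\sim i$. So Lemma \ref{l:mp2} applies.

Finally, $\tau_x\to\infty$ as $A$ increases to $V$. Otherwise there would be arbitrarily long simple paths from $x$ with bounded sums, and K\"onig's lemma would give a ray violating \eqref{ray}. Hence $\phi_x=0$ on $[0,T]$ for large $A$.
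\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t:well}}]
By Lemma \ref{l:mp1}, the approximations with $b\equiv f$ are at most $S^n_tf+2\pi T$ on $[0,T]$. By Proposition \ref{p:uniq}(a), each of their subsequential limits is $S_tf$. The remaining statements follow from Proposition \ref{p:uniq}(b), since $K_i\ge-\kappa_i$ gives $\Theta_i\le8\kappa_i$, and since $\Theta_i\le\pi\deg(i)$.
\end{proof}

In particular, if $\bar u$ is flat, then $S_t\bar u=\bar u$.

\subsection{Non-uniqueness}

The examples have $\Phi\equiv0$ and are built in layers. Let $C_0=\{o\}$, and join $o$ to all vertices of a cycle $C_1$ of length $d_o\ge4$. Suppose that the cycle $C_n$ and integers $d_i\ge2$, $i\in C_n$, are given. Take a cycle $C_{n+1}$ of length $\sum d_i$, and cut it into consecutive arcs of $d_i$ edges, in the cyclic order of $C_n$. Join each $i\in C_n$ to all vertices of its arc. This gives a disk triangulation with $C_n=\{|i|=n\}$. A vertex $i\in C_n$ lies in $d_i$ \textbf{outer faces}, whose other two vertices are in $C_{n+1}$, and in at most five other faces.

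For $\Phi\equiv0$, formula \eqref{angle} says that $\sin^2(\theta_i^{jk}/2)=1/(H_{ij}H_{ik})$, where
\[
H_{ij}=e^{u_i-u_j}+1\qquad\text{or}\qquad H_{ij}=\frac{e^{u_i-u_j}(1+e^{2u_j})+1+e^{2u_i}}{1-e^{2u_i}} .
\]
So in both geometries
\begin{equation}\label{upper}
\theta_i^{jk}\le\pi e^{(u_j+u_k)/2-u_i}.
\end{equation}
Moreover, if $e^{u_i}$, $e^{u_j-u_i}$ and $e^{u_k-u_i}$ are at most $\eps\le\frac1{10}$, then
\begin{equation}\label{asym}
\theta_i^{jk}=2e^{(u_j+u_k)/2-u_i}\,(1+O(\eps)).
\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{t:sharp}(a)}]
Along a ray, $|i_n|\le|i_0|+n$. So if $\sum1/\kappa(n)=\infty$, Theorem \ref{t:well} gives uniqueness. Suppose now that $\sum1/\kappa(n)<\infty$.

\emph{Step 1: a model system.} Put $m_0=1$. Let $m_{n+1}=2m_n$ if $2m_n\le\kappa(n+1)$, and $m_{n+1}=m_n$ otherwise. Then $m_n\le\kappa(n)$. Also $\sum1/m_n<\infty$, because the doubling steps contribute at most $1$ and the other steps have $1/m_{n+1}<2/\kappa(n+1)$. Consider
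\begin{equation}\label{model}
y_n'=\exp\big(m_n(y_{n+1}-y_n)\big),\qquad y_n(0)=0,\qquad n\ge0 .
\end{equation}
One solution is $y_n=t$. To find another, put $y_N=2t$ and solve \eqref{model} for $n<N$. The speeds $g_n=y_n'$, $n<N$, satisfy $g_n(0)=1$ and $g_n'=m_ng_n(g_{n+1}-g_n)$. By downward induction, $1\le g_n\le2$. Hence $y_{n+1}-y_n\le(\ln2)/m_n$. Letting $N\to\infty$ along a subsequence, we get a solution of \eqref{model} with
\[
1\le y_n'\le2,\qquad y_n(t)\ge2t-\ln2\sum_{k\ge n}\frac1{m_k}.
\]

\emph{Step 2: the triangulation.} We call the root \emph{active}. If $m_{n+1}=m_n$, all vertices of $C_{n+1}$ are active. Otherwise they are alternately active and \emph{passive}. Put $d_i=2$ at passive vertices and $d_i=d_n$ at active vertices of $C_n$, where $d_n\ge4$ is even. Then all the cycles have even length.

The initial value is $a_n$ on $C_n$, where $a_{n+1}=a_n+\ln\frac{m_n}{2d_n}$. Choose $-a_0$, and then $d_0,d_1,\dots$, so large that
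\[
e^{a_n+2m_n}\le\frac1{10m_n},\qquad e^{a_{n+1}-a_n+2m_{n+1}}\le\frac1{10m_n}\qquad\text{for all }n.
\]

\emph{Step 3: two solutions.} Let $y$ be either solution from Step 1, and let $t\in[0,1]$. For $i\in C_n$, put $w_i=a_n+m_ny_n$ if $i$ is active, and $w_i=a_n$ if $i$ is passive. Let $\{i,j,k\}$ be an outer face of an active vertex $i\in C_n$. Whether or not $m_{n+1}=m_n$, we have $(w_j+w_k)/2=a_{n+1}+m_ny_{n+1}$. Therefore
\[
2e^{(w_j+w_k)/2-w_i}=\frac{m_ny_n'}{d_n}.
\]
By \eqref{asym}, $\Theta_i(w)=m_ny_n'(1+O(1/m_n))+O(1)=w_i'+O(1)$. Passive vertices have degree at most $7$. Hence $|w'+K(w)|\le C_*$ for a universal constant $C_*$.

By Lemma \ref{l:mp1}, the approximations with boundary value $w$ yield a solution $u$ with $|u-w|\le C_*$ on $[0,1]$. By \eqref{upper},
\[
\Theta_i(u)\le\pi e^{2C_*}m_n+7\pi\le C\kappa(n)\qquad\text{on }C_n.
\]
The two choices of $y$ give solutions with the same initial value. At $t=1$ they differ at the active vertices of $C_n$ by at least $m_n(1-o(1))-2C_*$, which tends to infinity.
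\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t:sharp}(b)}]
The case $p\le1$ follows from Theorem \ref{t:well}. Let $p>1$, and take $d_i=d_n=\lceil10(n+1)\ln^p(n+3)\rceil$ on $C_n$. Put $\ell_n=\ln\frac{d_n}{n+1}$ if $p\le2$, and $\ell_n=\ln d_n$ if $p>2$. In both cases
\[
\ell_n\ge2,\qquad d_ne^{-\ell_n}\le n+1,\qquad\tau_n:=2\sum_{k\ge n}\frac{\ell_k}{d_k}<\infty .
\]
The initial value is $a_n$ on $C_n$, where $a_0=-2$ and $a_{n+1}=a_n-\ell_n$. Thus $a_n\le-2(n+1)$. If $p>2$, then \eqref{upper} gives $\Theta_i\le6\pi$ initially, so the initial curvature is bounded.

Let $t_0=\frac1{6\pi}$. On $[0,t_0]$, the function $\overline u=a_n+6\pi(n+1)t$ is negative. It is a supersolution, since by \eqref{upper}
\[
-K_i(\overline u)\le3\pi+\pi e(n+1)\le6\pi(n+1).
\]
So at time $t_0$ the canonical solution is at most $a_n+n+1$ on $C_n$.

Next put $\psi_n=a_n+\frac12d_n(t-\tau_n)^+$, and let $\underline u=\min\{\psi_n,-1\}-2\pi t$ on $C_n$. We claim that $\underline u$ is a subsolution. On $C_n$ this is clear for $t<\tau_n$. For $t>\tau_n$,
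\[
\psi_{n+1}\ge a_{n+1}+\tfrac12d_n(\tau_n-\tau_{n+1})+\tfrac12d_n(t-\tau_n)=\psi_n .
\]
So $\underline u_i\le\underline u_j\le-1$ for $i\in C_n$ and $j\in C_{n+1}$. This gives $H_{ij}\le2\coth1<3$. Each outer angle at $i$ then exceeds $\frac23$, and $\Theta_i(\underline u)\ge\frac12d_n$. The claim follows.

The approximations with boundary value $\underline u$ yield a solution $u\ge\underline u$ with the given initial value. Since $d_n/n\to\infty$, $\tau_n\to0$ and $a_n+n\to-\infty$, we have $\underline u(t_0)>a_n+n+1$ on $C_n$ for large $n$. Thus $u$ is not the canonical solution.
\end{proof}

\subsection{Stability of limits}

\begin{prop}\label{p:stab}
In either geometry, suppose that $S_tg\to\bar u\in I^V$ and that $f_i-g_i\to0$ as $|i|\to\infty$. Then $S_tf\to\bar u$.
\end{prop}

\begin{proof}
By \eqref{contr} and approximation in $l^\infty$, we may assume that $f-g\in l^2$. Write $u=S_tf$, $v=S_tg$ and $M=\|f-g\|_{l^\infty}$. For a face $\sigma$, put
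\[
q_\sigma(u,v)=-\sum_{i\in\sigma}(u_i-v_i)\big(\theta_i^\sigma(u)-\theta_i^\sigma(v)\big).
\]
Integrate the Jacobian of $\theta^\sigma$ along the segment from $v$ to $u$ and use (I) and (II). This shows that $q_\sigma\ge0$, with equality only if $u-v$ is constant on $\sigma$.

Let $u^n$ be the approximation with initial value $f$ and boundary value $v$. Then $u^n-v$ is supported in $A_n$, and
\[
\frac12\frac d{dt}\|u^n-v\|_{l^2}^2=-\sum_\sigma q_\sigma(u^n,v).
\]
Lemma \ref{l:mp1} gives $|u^n-v|\le M$, and \eqref{contr} gives $|u-v|\le M$. So $u^n\to u$ by Proposition \ref{p:uniq}(a). By Fatou's lemma,
\begin{equation}\label{energy}
\|u(t)-v(t)\|_{l^2}^2+2\int_0^t\sum_\sigma q_\sigma(u,v)\,ds\le\|f-g\|_{l^2}^2 .
\end{equation}
By \eqref{apriori} and $|u-v|\le M$, each $u_i$ and $v_i$ is Lipschitz and stays in a compact subset of $I$. Hence each $q_\sigma(u(t),v(t))$ is uniformly continuous and integrable on $[0,\infty)$, and so tends to zero. Every limit point of $u(t)-v(t)$ is therefore constant on $V$. It lies in $l^2$ by \eqref{energy}, so it is zero.
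\end{proof}

\begin{rem}
Combined with \cite[Theorem 1.4]{GHZ}, this shows that the canonical hyperbolic solution converges to a flat metric whenever $r_i(0)/\tilde r_i\to1$ for some metric $\tilde r$ of non-positive curvature.
\end{rem}

\section{Convergence of the hyperbolic CRF}\label{s:hyp}

Let $P$ be a circle pattern of $(\T,\Phi)$. For $\lambda>0$ put
\[
V_\lambda=\{i:\lambda D_i\subset\D\},\qquad k_i(\lambda)=\frac{1+\lambda^2(\varrho_i^2-|z_i|^2)}{2\lambda\varrho_i}.
\]
For $i\in V_\lambda$, the hyperbolic radius $r_i^\lambda$ of $\lambda D_i$ and its conformal factor $u_i^\lambda$ satisfy
\begin{equation}\label{coth}
\coth r_i^\lambda=\cosh u_i^\lambda=k_i(\lambda).
\end{equation}
If $V_\lambda=V$, then $r^\lambda$ is flat. Indeed, the hyperbolic centers span non-degenerate triangles that vary continuously with $\lambda$. So each angle sum is a multiple of $2\pi$ that depends continuously on $\lambda$, and it tends to the Euclidean angle sum as $\lambda\to0$.

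The following variant of He's maximum principle \cite[Lemma 2.3]{He} allows neighboring disks to leave $\D$. It is proved in the appendix.

\begin{lem}\label{l:flower}
Let $i\in V_\lambda$ and $u\in(-\infty,0)^V$. If $u_i=u_i^\lambda$, and $u_j\le u_j^\lambda$ for all neighbors $j\in V_\lambda$ of $i$, then $\Theta_i(u)\le2\pi$.
\end{lem}

\begin{prop}[Asymptotic Schwarz lemma]\label{p:schwarz}
If $V_\lambda$ is finite, then every solution on $[0,\infty)$ satisfies $\limsup_{t\to\infty}u_i(t)\le u_i^\lambda$ for $i\in V_\lambda$.
\end{prop}

\begin{proof}
Let $U_j=\limsup_tu_j(t)$, which lies in $[-\infty,0)$ by \eqref{apriori}. Suppose that $\mu=\max_{V_\lambda}(U-u^\lambda)$ is positive, and attained at $i$. Replace the infinite values of $U$ by finite ones so negative that $U\le u^\lambda+\mu$ still holds on $V_\lambda$.

There are times $t_n\to\infty$ with $u_i(t_n)\to U_i$ and $u_i'(t_n)\to0$. (Use the mean value theorem if $u_i$ converges, and local maxima otherwise.) Then $\Theta_i(u(t_n))\to2\pi$, and $\Theta_i(U)\ge2\pi$ by (I). By (II), $\Theta_i(U-\mu)>2\pi$. This contradicts Lemma \ref{l:flower}.
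\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t:hyp}}]
If $P$ is locally finite in $\C$, then every $V_\lambda$ is finite. As $\lambda\to0$, each vertex eventually lies in $V_\lambda$, and $u_i^\lambda\to-\infty$. Proposition \ref{p:schwarz} gives the last assertion.

Now let $P$ be locally finite in $\D$. Then $V_\lambda$ is finite for $\lambda>1$. Letting $\lambda\downarrow1$ in Proposition \ref{p:schwarz}, we see that every solution satisfies
\begin{equation}\label{limsup}
\limsup_{t\to\infty}u(t)\le u^1 .
\end{equation}
Local finiteness also gives $|z_i|\to1$ and $\varrho_i\to0$. So by \eqref{coth},
\begin{equation}\label{ratio}
\frac{r_i^\lambda}{\varrho_i}\to\frac{2\lambda}{1-\lambda^2}\quad\text{as }|i|\to\infty,\qquad0<\lambda<1 .
\end{equation}

(i) Let $\lambda<1$. By \eqref{ratio}, $\min\{u(0),u^\lambda\}$ differs from $u^\lambda$ at only finitely many vertices. By minimality, \eqref{contr} and Proposition \ref{p:stab},
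\[
u(t)\ge S_t\min\{u(0),u^\lambda\}\to u^\lambda .
\]
Let $\lambda\uparrow1$ and use \eqref{limsup}.

(ii) If $\lambda>0$, then $u_i(0)-u_i^\lambda\to0$ by \eqref{ratio}, and Proposition \ref{p:stab} applies. If $\lambda=0$, then for each $\mu\in(0,1)$ we have $u(0)\le u^\mu$ outside a finite set. Hence $S_tu(0)\le S_t\max\{u(0),u^\mu\}\to u^\mu$. Let $\mu\downarrow0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t:counter}}]
Take $A_n=B_n$. We define the initial value $f$ on larger and larger balls, starting with $f=-1$ on $B_1$. For $k=1,2,\dots$ we perform the two steps below. In each step, $B_n$ is the ball on which $f$ is already defined, and $n\ge k$.

\emph{Step 1.} Let $g=f$ on $B_n$ and $g=-1$ elsewhere. By Theorem \ref{t:hyp}(i), $S_tg\to u^1$. Choose $t_k\ge k$, and then $N\ge n+3$, such that $S^N_{t_k}g>u^1-\frac1k$ on $B_k$. Put $f=g$ on $B_{N+1}$. The restriction of $S^N_tg$ to $B_N$ depends only on $g|_{B_{N+1}}$. So, however $f$ is extended, every solution with initial value $f$ satisfies
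\[
u(t_k)>u^1-\tfrac1k\quad\text{on }B_k .
\]

\emph{Step 2.} Choose $\lambda\in(0,1)$ with $u^\lambda<-k$ on $B_k$. Let $g=f$ on $B_n$ and $g=u^\lambda$ elsewhere. By Proposition \ref{p:stab}, there is $s_k\ge k$ with $S_{s_k}g<-k$ on $B_k$. For $|j|=n+1$ put
\[
f_j=g_j-(2+\deg(j))\pi s_k .
\]
Let $u$ be any solution whose initial value extends $f$. For $|j|=n+1$ and $t\le s_k$, \eqref{apriori} gives $u_j(t)\le g_j-2\pi s_k\le(S_tg)_j$. Lemma \ref{l:mp1} on $B_n$ then gives
\[
u(s_k)<-k\quad\text{on }B_k .
\]

Together with \eqref{limsup}, these inequalities give the two limits. For completeness, note that $f=-1$ on infinitely many disjoint triples of consecutive spheres. The faces that meet a middle sphere belong to a compact family of triangles. So a curve crossing such a triple has length bounded below by a universal constant, and every divergent curve has infinite length.
\end{proof}

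\begin{proof}[\textbf{Proof of Corollary \ref{c:unif}}]
By Theorems \ref{t:he} and \ref{t:hyp}(i), (C)$\Rightarrow$(B)$\Rightarrow$(A1), and clearly (A1)$\Rightarrow$(A2). If (C) fails, there is a locally finite pattern in $\C$. Then all radii tend to zero by Theorem \ref{t:hyp}, so (A2) and (A) fail. If (C) holds, then (A) fails by Theorem \ref{t:counter}.
\end{proof}

\section{Convergence of the Euclidean CRF}\label{s:euc}

\subsection{Bounded perturbations of a flat metric}

Let $\bar u$ be flat and let $|u-\bar u|\le M$. Lemma \ref{l:touch} gives $\Theta_i(u)\le2\pi e^{2LM}$. By (I) and (III), the weights $\omega_{ij}=\partial\Theta_i/\partial u_j$ are symmetric and non-negative, and
\begin{equation}\label{weights}
\sum_{j\sim i}\omega_{ij}\le\Omega:=2\pi Le^{2LM}.
\end{equation}
The next lemma is essentially contained in \cite[Sections 4 and 5]{He}.

\begin{lem}\label{l:liou}
If $\T$ is VEL-parabolic and $u,\bar u$ are flat with $w=u-\bar u$ bounded, then $w$ is constant.
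\end{lem}

\begin{proof}
Average the weights over the segment from $\bar u$ to $u$. The averaged weights satisfy \eqref{weights}, and $\sum_j\omega_{ij}(w_j-w_i)=0$ by (II). By (I), the edges of positive weight form a connected spanning graph.

Take $A$, $\eps$ and $m$ as in Section \ref{s:vel}. Let $\rho_i$ be the infimum of $\sum_{n\ge1}m_{i_n}$ over paths from $A$ to $i$, and put $\eta=(1-2\rho)^+$. Then $\eta=1$ on $A$, and $\eta$ has finite support by K\"onig's lemma. Since $|\eta_i-\eta_j|\le2\max\{m_i,m_j\}$,
\[
\sum_{\{i,j\}\in E}\omega_{ij}(\eta_i-\eta_j)^2\le4\Omega\eps .
\]
So $A$ has zero capacity and the network is recurrent. Bounded harmonic functions on a recurrent network are constant; see \cite{LP}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t:euc}}]
By \eqref{contr}, $|u(t)-\bar u|\le M:=\|u(0)-\bar u\|_{l^\infty}$. So $K$ is uniformly bounded, and $K_i'=\sum_j\omega_{ij}(K_j-K_i)$ with weights satisfying \eqref{weights}.

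For (i) we adapt Ishikawa's argument for nonexpansive maps \cite{Is}. Suppose that $\mu=\limsup_t\|K(t)\|_{l^\infty}>0$, and put $T=5M/\mu$. Given $\eps>0$, there are a time $t$ and a vertex $i$ with $|K_i(t)|\ge\mu-\eps$ and $\|K\|_{l^\infty}\le\mu+\eps$ on $[t-T,t]$. Say $K_i(t)>0$; the other sign is symmetric. On this interval, $y=\mu+\eps-K_i$ satisfies $y\ge0$ and $y'\ge-\Omega y$. Hence $y\le2\eps e^{\Omega T}$. For small $\eps$ we get $K_i\ge\mu/2$ on $[t-T,t]$. Then $u_i$ changes by at least $5M/2$, which is impossible.

Part (ii) is a case of Proposition \ref{p:stab}. For (iii), every limit point of $u(t)$ is flat by (i). So it differs from $\bar u$ by a constant, by Lemma \ref{l:liou}.
\end{proof}

\subsection{The hexagonal triangulation}

Let $D_1,D_2,D_3$ now denote the difference operators in the three lattice directions. Norms are $l^\infty$ norms unless indicated otherwise, and $\|Du\|=\max_a\|D_au\|$. Put $P_t=e^{t\Delta}$. Then
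\begin{equation}\label{heat}
\|D_aP_tf\|\le C(1+t)^{-1/2}\|f\|,\qquad\|D_aD_bP_tf\|\le C(1+t)^{-1}\|f\| .
\end{equation}
Indeed, $P_t$ is a product of three commuting semigroups of one-dimensional random walks. Their kernel $p_t$ is unimodal, so $\sum_n|p_t(n+1)-p_t(n)|=2p_t(0)\le C(1+t)^{-1/2}$. The second bound follows by writing $P_t=P_{t/2}P_{t/2}$.

\begin{proof}[\textbf{Proof of Theorem \ref{t:hex}}]
The solution is unique by Theorem \ref{t:well}, and $\|u(t)\|\le\|u(0)\|$ by \eqref{contr}. Constants below may depend on $u(0)$.

\emph{Step 1: $\|Du(t)\|\to0$.} Otherwise, there are times $t_n\to\infty$ and translates of $u(t_n)$ that converge pointwise to a bounded non-constant function. The limit is flat by Theorem \ref{t:euc}(i). Since $\T_H$ is VEL-parabolic, this contradicts Lemma \ref{l:liou}.

\emph{Step 2: divergence form.} As in \cite[Section 5]{GHZ}, we linearize at the regular packing. There $\partial\theta_i/\partial u_j=\frac1{2\sqrt3}$ by \eqref{angle}. For a face $\sigma=\{i,j,k\}$, put
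\[
e_i^\sigma=\theta_i^{jk}-\frac\pi3-\frac{u_j+u_k-2u_i}{2\sqrt3}.
\]
Then $|e_i^\sigma|\le C\|Du\|^2$ and $\sum_{i\in\sigma}e_i^\sigma=0$. Hence $e_i^\sigma=\frac13\sum_{j\in\sigma}(e_i^\sigma-e_j^\sigma)$. So $\sum_{\sigma\ni i}e_i^\sigma$ is the divergence of an antisymmetric function on edges, and
\begin{equation}\label{div}
u'=\Delta u+\sum_{a=1}^3D_aN_a,\qquad\|N_a\|\le C\|Du\|^2 .
\end{equation}

\emph{Step 3: decay of the gradient.} Let $\delta(s)=\sup_{t\ge s}\|Du(t)\|$. Duhamel's formula on $[t-T,t]$, with \eqref{heat} and \eqref{div}, gives
\[
\delta(s+T)\le CT^{-1/2}+C\ln(2+T)\,\delta(s)^2 .
\]
Take $T=(4C/\eps)^2$. If $\eps$ is small enough, then $\delta(s)\le\eps$ implies $\delta(s+T)\le\eps/2$. By Step 1 we can start this iteration. The successive waiting times grow by a factor of $4$, so $\delta(t)\le C(1+t)^{-1/2}$.

\emph{Step 4: conclusion.} By Duhamel's formula on $[0,t]$,
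\[
\|u(t)-P_tu(0)\|\le C\int_0^t(1+t-s)^{-1/2}(1+s)^{-1}\,ds=O(t^{-1/2}\ln t).
\]
If $u(0)$ tends to zero at infinity, then $\|P_tu(0)\|\to0$, which gives the last assertion.

By Step 1, the flow converges if and only if $(P_tu(0))_o$ has a limit $c$, and then $u(t)\to c$. Let $G$ be the piecewise linear extension of $u(0)$ to $\R^2$. We use the local central limit theorem \cite[Chapter 2]{LL}; the limiting Gaussian is isotropic by the symmetry of the lattice. It shows that $(P_tu(0))_o$ differs by $o(1)$ from the solution of the heat equation on $\R^2$ with initial value $G$, evaluated at $o$ and at a time proportional to $t$. For bounded continuous $G$, the theorem of Repnikov and Eidel'man \cite{RE} states that this solution tends to $c$ if and only if the averages of $G$ over disks of radius $R\to\infty$ about $o$ tend to $c$. These averages differ from the discrete ones by $o(1)$.
\end{proof}

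\begin{rem}
Let $u(0)\in l^2$, and let $\mathcal E$ be the Dirichlet energy. Then \eqref{energy} with $v=0$ gives $\|u(t)\|_{l^2}\le\|u(0)\|_{l^2}$ and $\int_0^\infty\mathcal E(u)\,dt<\infty$. Since $K$ is Lipschitz on bounded subsets of $l^2$, we have $u\in C^1([0,\infty),l^2)$, and $\mathcal E(u(t))$ is Lipschitz. Hence $\mathcal E(u(t))\to0$. So all conclusions of \cite[Theorem 1.7]{GHZ} hold without the smallness assumption.
\end{rem}

\section{Remaining questions}\label{s:q}

Theorem \ref{t:sharp}(a) is an exact criterion in terms of curvature. In terms of degree, we have found only the critical exponent. For example, we do not know whether $\deg(i)=O(|i|\ln|i|\,(\ln\ln|i|)^2)$ implies uniqueness. Also, Theorem \ref{t:hyp} identifies the limit only when $r_i(0)/\varrho_i$ has a limit in $[0,\infty]$. We do not characterize all initial metrics for which the hyperbolic flow converges.

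\section{Appendix}

\begin{proof}[\textbf{Proof of Lemma \ref{l:flower}}]
Write $k_j=k_j(\lambda)$. The inequality $k_j>1$ means that $\lambda D_j\subset\D$ or $\lambda D_j\supset\overline\D$. The second case is impossible for a neighbor of $i$. Hence $\cosh u_j\ge k_j$ for all $j\sim i$, and $\cosh u_i=k_i$. With $\alpha_j=\alpha_{ij}$ and $H_j=H_{ij}(u)>0$, this gives
\begin{equation}\label{Hj}
H_j\ge\frac{k_j+\alpha_jk_i}{\sqrt{k_i^2-1}} .
\end{equation}

Apply a similarity taking $\lambda D_i$ to the closed unit disk, and let $z_j,\varrho_j$ now refer to the images of the disks $\lambda D_j$. The image of $\D$ has center $y$ and radius $R>1+|y|$. We have
\[
k_i=\frac{R^2+1-|y|^2}{2R},\qquad k_j=\frac{R^2+\varrho_j^2-|z_j-y|^2}{2R\varrho_j},\qquad|z_j|^2=1+\varrho_j^2+2\alpha_j\varrho_j .
\]
Equip $\C\times\R$ with the form $\langle(z,s),(z',s')\rangle=\operatorname{Re}(z\overline{z'})-ss'$. Let $\mathbb H$ be the upper sheet of the hyperboloid $\langle p,p\rangle=-1$. For $j\sim i$ put
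\[
X_j=\Big(\frac{z_j}{\varrho_j},\frac1{\varrho_j}+\alpha_j\Big),\qquad h_j(p)=-\langle X_j,p\rangle,\qquad Y=\Big(-\frac yR,\frac{R^2-|y|^2-1}{2R}\Big).
\]
Direct computation gives $\langle Y,Y\rangle=1-k_i^2$ and $h_j(Y)=k_j+\alpha_jk_i$. It also gives $\langle X_j,X_j\rangle=1-\alpha_j^2$ and, for $m\ne j$,
\[
\langle X_j,X_m\rangle=\frac{\varrho_j^2+\varrho_m^2-|z_j-z_m|^2}{2\varrho_j\varrho_m}-\alpha_j\alpha_m\le0,
\]
by \eqref{acute}. If $\{i,j,m\}$ is a face, this product equals $-\alpha_{jm}-\alpha_j\alpha_m$.

By \eqref{Hj}, the closed set $Q=\{p\in\mathbb H:h_j(p)\le H_j\text{ for all }j\sim i\}$ contains $Y/\sqrt{k_i^2-1}$. Choose $p\in Q$ with the least last coordinate. We claim that $h_j(p)\ge0$ for all $j$. Suppose that $h_j(p)<0$, and put $q=p-\eps X_j$ with $\eps>0$ small. Then $h_m(q)\le H_m$ for all $m$, and
\[
-\langle q,q\rangle=1-2\eps h_j(p)-\eps^2(1-\alpha_j^2)>1 .
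\]
Since $H_m>0$, the normalization of $q$ lies in $Q$. Its last coordinate is smaller than that of $p$, a contradiction.

Move a point $x$ along the geodesic in $\mathbb H$ from $(0,1)$ to $p$. Then $h_j(x)\ge0$ throughout. Moreover $h_j(x)>0$ if $\alpha_j=1$, because $X_j$ is then a future null vector. The projections $\overline X_j=X_j-h_j(x)x$ to the Euclidean plane $x^\perp$ satisfy
\[
\langle\overline X_j,\overline X_m\rangle=\langle X_j,X_m\rangle+h_j(x)h_m(x).
\]
So they are non-zero. For consecutive neighbors $j,m$, the unoriented angle between them is $\vartheta(h_j(x),h_m(x))$. By \eqref{angle} this angle is never zero, since that would force $a=b=c=0$.

At $x=(0,1)$ we have $\overline X_j=z_j/\varrho_j$, so the counterclockwise angles between consecutive vectors add up to $2\pi$. By continuity they stay in $(0,2\pi)$, and they still add up to $2\pi$ at $x=p$. An unoriented angle is at most the counterclockwise one, and $\vartheta$ is non-increasing. Summing over the faces $\{i,j,m\}$ at $i$, we obtain
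\[
\Theta_i(u)=\sum\vartheta(H_j,H_m)\le\sum\vartheta(h_j(p),h_m(p))\le2\pi .\qedhere
\]
\end{proof}

\end{document}
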